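\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\SHS{\mathbf{SH}^{S^1}}
\newcommand\YY{\mathcal{Y}}
\newcommand\BB{\mathcal{B}}
\newcommand\NN{\mathcal{N}}
\newcommand\Lmot{\mathrm{L}_{\mathrm{mot}}}
\newcommand\pia{\pi^{\AAA^1}}
\newcommand\KMW{\mathbf{K}^{\mathrm{MW}}}
\newcommand\KM{\mathbf{K}^{\mathrm{M}}}
\newcommand\GW{\operatorname{GW}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\res{\operatorname{res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}

\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\theoremstyle{plain}
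\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Exe}[Def]{Example}
\newtheorem{Par}[Def]{}

\title{Galois descent for homotopy sheaves\\ and a Springer theorem for projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\AAA^1$-homotopy sheaves of an effective simply connected motivic space satisfy descent along totally real Galois covers, once the degree is inverted. These sheaves need not have transfers. As an application, let $R$ be a commutative ring which contains a field and in which $-1$ is a sum of squares. Then two finitely generated projective $R$-modules are isomorphic as soon as they become so over Galois extensions of coprime degrees. There is no condition on the rank or on the dimension. Over an arbitrary field, we determine exactly which families of Galois extensions detect the freeness of projective modules, and we show that the Galois hypothesis cannot be dropped.
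\end{abstract}

\noindent{\small\textbf{\textit{MSC---}} 14F42, 13C10, 19A13}
\tableofcontents

\section{Introduction}
\subsection{Current work}

Transfers allow one to prove a statement after finite extensions of coprime degrees and then come back to the ground field. Morel introduced sheaves with generalized transfers in \cite{Mor11}, in order to make arguments by transfer available in unstable $\AAA^1$-homotopy theory. He constructed Bass--Tate transfers on the contraction $M_{-1}$ of any homotopy sheaf, and conjectured that they are independent of the chosen generators \cite[\S4.2]{Mor12}. Feld identified generalized transfers with MW-transfers, and showed that the sheaves admitting them are the twofold contractions \cite{Fel20}. Together with \cite{BY20,Bac20}, this puts transfers on the lowest homotopy sheaf of a sufficiently effective spectrum.

The classification of vector bundles of small rank involves all the homotopy sheaves of $B\SL_r$, and also the non-additive $k$-invariants between them. We ask whether the argument by coprime degrees survives in this setting. We do not decide Morel's conjecture, and we do not need it.

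Call a pointed motivic space \emph{effective} if its $S^1$-suspension spectrum is built from $\Gm$-suspensions. Call a Galois cover \emph{totally real} if it splits over every real closed field.

\begin{IntroThm}[see Theorem \ref{Unstable}]\label{I1}
Let $\YY$ be an effective $\AAA^1$-simply connected space over a perfect field $k$, and let $M=\pia_j(\YY)$ with $j\geq2$. For every totally real Galois extension $L/K$ of fields over $k$, with group $\Gamma$ of order $n$, one has
$$M(K)[1/n]\simeq M(L)[1/n]^\Gamma .$$
\end{IntroThm}

The proof shows that the failure of descent is both birational and effective, and is therefore zero. The first property comes from the Bass--Tate transfers. The second comes from a filtration of direct images by Weil restrictions. Unlike a structure of transfers, descent is a property, so it can be carried through a Postnikov tower.

\begin{IntroThm}[see Theorem \ref{Injective}]
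Let $\YY$ be as above, let $X$ be a smooth $k$-scheme, and let $X_i\to X$ be totally real Galois covers of coprime degrees. Then $[X,\YY]\to\prod_i[X_i,\YY]$ is injective.
\end{IntroThm}

Our main result is the following statement of commutative algebra.

\begin{IntroThm}[see Theorem \ref{Springer}]\label{I3}
Let $R$ be a commutative ring which contains a field and in which $-1$ is a sum of squares. Let $R_1,\dots,R_t$ be Galois extensions of $R$ of coprime degrees, and let $P,Q$ be finitely generated projective $R$-modules. If $P\otimes_RR_i\simeq Q\otimes_RR_i$ for all $i$, then $P\simeq Q$.
\end{IntroThm}

This applies to every $\FF_p$-algebra and every $\CC$-algebra. It is a global counterpart of the theorems of Springer \cite{Spr52} and of Bayer-Fluckiger and Lenstra \cite{BL90} on forms over fields. When the $R_i$ come from field extensions, restriction of scalars shows that $P$ and $Q$ are stably isomorphic. By Bass' cancellation theorem, this settles the case of a noetherian ring of dimension smaller than the rank. We know of no earlier result valid in all ranks.

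Say that a family $(L_i)$ of finite extensions of a field $k$ \emph{detects freeness} if, for every commutative $k$-algebra $R$, a finitely generated projective $R$-module $P$ is free whenever each $P\otimes_kL_i$ is free over $R\otimes_kL_i$. For Galois extensions we obtain a complete answer.

\begin{IntroThm}[see Theorem \ref{Criterion}]
Let $L_1,\dots,L_t$ be finite Galois extensions of an arbitrary field $k$. They detect freeness if and only if the totally real ones among them have coprime degrees.
\end{IntroThm}

For instance, $\QQ(\sqrt2)$ and a cyclic cubic field detect freeness, while $\QQ(\sqrt{-1})$ and the same cubic field do not. The Galois hypothesis is needed even when there are no orderings.

\begin{IntroThm}[see Theorem \ref{NonGalois}]
Let $k$ be the function field of a complex variety, $L_1/k$ an extension of odd degree and $L_2/k$ a quadratic extension. They detect freeness if and only if the Galois closure of $L_1$ has odd degree.
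\end{IntroThm}

Finally, Theorem \ref{I1} cannot be obtained by putting transfers on the sheaves in question.

\begin{IntroThm}[see Theorem \ref{NoTransfers}]
Over a subfield of $\RR$, the sheaf $\pia_2(\PP^1)=\pia_3(B\SL_2)$ is not a contraction. In particular it has neither generalized transfers nor MW-transfers.
\end{IntroThm}

The use of effectivity to eliminate birational error terms goes back to \cite{Lev10,Mor11,BY20}. For $2$-effective spaces, Theorem \ref{I1} could also be deduced from the refined Whitehead tower of Asok, Bachmann and Hopkins \cite{ABH23}. Our proof needs only weight one and uses no comparison of hearts. Arguments by coprime degrees for contracted sheaves appear in \cite{Fel20b}. The local nilpotence of $B\GL_r$, which we reprove in the form we need, is due to Asok, Fasel and Hopkins \cite{AFH22}. The sheaf $\pia_2(\PP^1)$ is described as an extension in \cite{AF14,Du26}. We leave open the case of rings containing no field, and a criterion for general non-Galois families.

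\subsection*{Outline of the paper}
In Section \ref{S2}, we define Galois descent for homotopy sheaves and establish it for contractions.

In Section \ref{S3}, we prove it for effective spectra and then for effective spaces.

In Section \ref{S4}, we pass from homotopy sheaves to sets of homotopy classes.

In Section \ref{S5}, we treat projective modules and construct the counterexamples.

\subsection{Notation}
Until Section \ref{S5}, the field $k$ is perfect, of any characteristic. Smooth schemes are separated and of finite type, and sheaves are Nisnevich sheaves. Presheaves are extended to essentially smooth schemes by filtered colimits. Unless stated otherwise, a field over $k$ is finitely generated. A \emph{homotopy sheaf} is a strictly $\AAA^1$-invariant sheaf of abelian groups. These form an abelian category whose inclusion in all sheaves is exact. A finite family of integers is \emph{coprime} if it generates the unit ideal.

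We write $\Lmot$ for motivic localization, $[-,-]$ for unpointed motivic homotopy classes, $BG$ for the Nisnevich classifying space and $T=\AAA^1/\Gm$. For a field $K$, we denote by $\SHS(K)$ the $\infty$-category of motivic $S^1$-spectra. The localizing subcategory generated by the $\Sigma^\infty T\wedge Y_+$, with $Y$ smooth, is denoted by $\SHS(K)(1)$. It is a tensor ideal, and its objects are called \emph{effective}. A pointed space is effective if its suspension spectrum is.

For $E\in\SHS(k)$, the $\pi_iE$ are homotopy sheaves, and $\pi_i\Omega_T^cE=(\pi_{i+c}E)_{-c}$. The base change $E_K$ to a field $K$ over $k$ is given by $E_K(Y)=E(Y)$; see \cite[Appendix A]{Hoy15}.

A \emph{Galois cover} $X'\to X$ of degree $n$ is a torsor under a finite group $\Gamma$ of order $n$; it may be disconnected. It is \emph{totally real} if every point of $X$ with values in a real closed field lifts to $X'$. This condition is stable under base change. For a Galois extension of fields, it means that every ordering extends.

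\section{Homotopy sheaves with Galois descent}\label{S2}
\subsection{Bass--Tate transfers}

\begin{Def}
A homotopy sheaf $M$ has \emph{Galois descent} if the map
$$M(K)[1/n]\to M(L)[1/n]^\Gamma$$
is bijective for every field $K$ over $k$ and every totally real Galois cover $\Spec L\to\Spec K$, with group $\Gamma$ of order $n$.
\end{Def}

\begin{Par}\label{Five}
It is enough to test the case where $L$ is a field, as one sees by replacing $\Gamma$ with the stabilizer of a component. Both sides are exact functors of $M$. Hence, in an exact sequence of five homotopy sheaves, the middle one has Galois descent if the other four do.
\end{Par}

\begin{Lem}\label{Contraction}
Let $M$ be a homotopy sheaf.
\begin{enumerate}
\item For every Galois extension $L/K$ of fields over $k$, there is a homomorphism $\tr:M_{-1}(L)\to M_{-1}(K)$ such that $\res_{L/K}\circ\tr=\sum_{\gamma\in\Gamma}\gamma$.
\item The sheaf $M_{-1}$ has Galois descent.
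\end{enumerate}
\end{Lem}

\begin{proof}
Choose a primitive element of $L$, that is, a closed point $x\in\AAA^1_K$ with residue field $L$. As $L/K$ is separable, the standard vector field of $\AAA^1$ trivializes the normal bundle of $x$. Homotopy purity \cite[\S3, Theorem 2.23]{MV99} gives a map
$$c:T\simeq\PP^1_K\to\PP^1_K/(\PP^1_K-x)\simeq T\wedge\Spec L_+$$
in $\SHS(K)$. Taking $H^1(-,M)$, we obtain the Bass--Tate transfer $\tr$ attached to $x$.

Over $L$, the point $x$ splits into $n$ rational points. By translation, the collapse maps at all rational points are homotopic. So $c_L$ is the diagonal $T\to\bigoplus_\Gamma T$, which proves (1).

The composite of $c$ with the projection to $T$ is an element $\theta$ of the endomorphism ring of $T$ in $\SHS(K)$. This ring is $(\KMW_1)_{-1}(K)=\GW(K)$ by \cite[\S3.3]{Mor12}. The map $\tr\circ\res_{L/K}$ is the action of $\theta$, and $\theta_L=n$.

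Assume that $L/K$ is totally real. Then $\theta-n$ has rank zero, and signature zero at every ordering. It is therefore nilpotent \cite[Chapter VIII]{Lam05}. (In characteristic $2$, the rank zero ideal is generated by the elements $\langle a\rangle-1$, which have square zero.) So $\theta$ is a unit of $\GW(K)[1/n]$, and $\res_{L/K}$ is injective after inverting $n$. By (1), its image is then the whole group of invariants.
\end{proof}

\subsection{From fields to schemes}

\begin{Par}
Let $X$ be a smooth scheme over $k$ or over a field over $k$. Let $X'\to X$ be a totally real Galois cover with group $\Gamma$ of order $n$. Let $E\in\SHS(k)$ be a spectrum on which $n$ is invertible. For $U\to X$ essentially smooth, put
$$D_E(U)=\operatorname{fib}\big(E(U)\to E(U\times_XX')^{h\Gamma}\big).$$
Since $n$ is invertible, the homotopy groups of the homotopy fixed points are the invariants of the homotopy groups. In particular, this construction commutes with filtered colimits.
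\end{Par}

\begin{Lem}\label{Birational}
The restriction map $D_E(X)\to\bigoplus_{\eta\in X^{(0)}}D_E(\eta)$ is an equivalence.
\end{Lem}

\begin{proof}
The coniveau filtration of $D_E(X)$ is finite, and its layer of codimension $0$ is the target. Its layer of codimension $c\geq1$ is the sum, over the points $x\in X^{(c)}$, of the fibers of the maps of spectra with support
$$E_x(X)\to E_{x'}(X')^{h\Gamma},\qquad x'=x\times_XX'.$$
As $k$ is perfect, the closure of $x$ is generically essentially smooth over $k$, so purity applies. Trivialize the normal bundle at $x$, and pull back this trivialization to $x'$. Purity is natural for \'etale maps. On $\pi_i$, the map above is thus
$$(\pi_{i+c}E)_{-c}(x)\to(\pi_{i+c}E)_{-c}(x')^\Gamma,$$
which is bijective by Lemma \ref{Contraction}.
\end{proof}

\begin{Cor}\label{Global}
If $M$ has Galois descent, then $M(X)[1/n]\to M(X')[1/n]^\Gamma$ is bijective.
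\end{Cor}

\begin{proof}
Apply the lemma to the Eilenberg--MacLane spectrum of $M[1/n]$.
\end{proof}

\section{Effective spectra and spaces}\label{S3}
\subsection{Direct images}

\begin{Par}\label{DefN}
Let $K$ be any field. Denote by $\NN(K)\subset\SHS(K)$ the localizing subcategory generated by the spectra $\Sigma^\infty(Y/Y^0)$, where $Y$ is smooth and $Y^0\subset Y$ is open and dense. It is a tensor ideal, it is closed under retracts, and it contains $\SHS(K)(1)$. If $K$ is perfect, the two categories agree: stratify $Y-Y^0$ by smooth subschemes with trivial normal bundles and apply purity.
\end{Par}

\begin{Pro}\label{Direct}
Let $f:\Spec L\to\Spec K$ be given by a finite Galois extension of fields. Then $f_*$ sends $\SHS(L)(1)$ into $\NN(K)$.
\end{Pro}

\begin{proof}
Let $\mathcal P(K)$ be the category of presheaves of spectra on connected smooth $K$-schemes. We extend these presheaves additively to all smooth schemes. The functor $f_*:\mathcal P(L)\to\mathcal P(K)$ is given by
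$$(f_*F)(U)=\bigoplus_{C\in\pi_0(U_L)}F(C).$$
It preserves colimits and motivically local objects. It preserves Nisnevich equivalences, because a finite scheme over a henselian local scheme is a finite sum of henselian local schemes. It also preserves elementary $\AAA^1$-homotopies. Hence $f_*$ commutes with $\Lmot$, and it preserves colimits of motivic spectra.

Write $h(Y)$ for the presheaf $C\mapsto\Sigma^\infty Y(C)_+$. Let $Y$ be a smooth affine $L$-scheme and $Y^0\subset Y$ a dense affine open subscheme. It is enough to show that $\Lmot f_*(h(Y)/h(Y^0))$ lies in $\NN(K)$.

For $U$ connected, all the components of $U_L$ have the same degree $d(U)$ over $U$. If there is a map $V\to U$, then $d(V)\leq d(U)$. We can therefore define a presheaf of sets $e_m$ by $e_m(U)=*$ if $d(U)\leq m$, and $e_m(U)=\emptyset$ otherwise. The pointed presheaf $s_m=(e_m)_+/(e_{m-1})_+$ has value $S^0$ when $d(U)=m$, and is a point otherwise. Every $F\in\mathcal P(K)$ has a finite filtration with layers $s_m\wedge F$, for $1\leq m\leq[L:K]$.

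Let $Z_m(Y)(U)$ be the set of pairs $(C,g)$, where $C\subset U_L$ is open and closed of degree $m$ over $U$, and $g:C\to Y$ is an $L$-morphism. This functor is a Weil restriction over the finite \'etale scheme parametrizing the subschemes $C$. It is represented by a smooth affine $K$-scheme, and
$$Z_m(Y)_L\simeq\coprod_{S\subset\Gamma,\ |S|=m}\ \prod_{\gamma\in S}\gamma^*Y .$$
In particular, $Z_m(Y^0)$ is open and dense in $Z_m(Y)$.

Consider the section of $h(Y)$ over $Z_m(Y)_L$ which is the universal map $g$ on the universal $C$, and is zero on its complement. By the Yoneda lemma, it defines a map
$$h(Z_m(Y))\to f_*h(Y),$$
compatible with the corresponding map for $Y^0$. If $d(U)=m$, the possible $C$ are exactly the components of $U_L$, so this map is an equivalence on $U$. It follows that
$$s_m\wedge f_*\big(h(Y)/h(Y^0)\big)\simeq s_m\wedge\big(h(Z_m(Y))/h(Z_m(Y^0))\big).$$
The localization of the right-hand side lies in the tensor ideal $\NN(K)$, which concludes the proof.
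\end{proof}

\subsection{The descent theorem}

\begin{The}\label{Stable}
If $E\in\SHS(k)$ is effective, then every $\pi_iE$ has Galois descent.
\end{The}

\begin{proof}
Let $L/K$ be a totally real Galois extension of fields over $k$, of degree $n$. Replace $E$ by $E[1/n]$, which is still effective, and consider
$$D=\operatorname{fib}\big(E_K\to(f_*E_L)^{h\Gamma}\big)\in\SHS(K).$$
As $n$ is invertible, $(f_*E_L)^{h\Gamma}$ is a retract of $f_*E_L$. The spectra $E_K$ and $E_L$ are effective, so Proposition \ref{Direct} gives $D\in\NN(K)$.

On the other hand, Lemma \ref{Birational} shows that $D(Y)\to D(Y^0)$ is an equivalence for every dense open subscheme $Y^0$ of a smooth $K$-scheme $Y$. So $D$ is right orthogonal to $\NN(K)$, and $D=0$. Evaluating at $\Spec K$ gives the result.
\end{proof}

\begin{Par}\label{Recall}
We use two theorems of Morel, valid over a perfect field.
\begin{enumerate}
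\item[(a)] The functor $\Lmot$ preserves local $c$-connectedness for every $c\geq0$ (\cite[Theorem 6.38]{Mor12}, \cite[Theorem 2.2.12]{AWW17}).
\item[(b)] It preserves fiber sequences of pointed presheaves whose base is locally simply connected (\cite[Theorem 6.53]{Mor12}, \cite[\S2.3]{AWW17}).
\end{enumerate}
Let $F$ be a presheaf of spectra with $\pi_iF=0$ for $i\leq0$. By (b), the spaces $\Lmot\Omega^\infty\Sigma^jF$ form an $\Omega$-spectrum. Hence $\Lmot\Omega^\infty F\simeq\Omega^\infty\Lmot F$.

We also use the Goodwillie tower of the identity of pointed spaces \cite{Goo92,Goo03,Joh95}. It is a functorial tower $(P_sY)_{s\geq0}$ under $Y$, with $P_0Y=*$ and natural fiber sequences
$$\Omega^\infty\mathbb D_sY\to P_sY\to P_{s-1}Y,\qquad\mathbb D_sY=(\partial_s\wedge\Sigma^\infty Y^{\wedge s})_{h\Sigma_s}.$$
Here $\partial_s$ is a spectrum with an action of $\Sigma_s$, whose underlying spectrum is a sum of spheres of dimension $1-s$. If $Y$ is simply connected, then $\mathbb D_sY$ is $s$-connected, each $P_sY$ is simply connected, and the fiber of $Y\to P_sY$ is $s$-connected.
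\end{Par}

\begin{The}\label{Unstable}
Let $\YY$ be a pointed, effective and $\AAA^1$-simply connected motivic space. Then $\pia_j(\YY)$ has Galois descent for every $j\geq2$.
\end{The}

\begin{proof}
We may assume that $\YY$ is motivically local. Let $Y$ be its sectionwise simply connected cover, so that $Y\to\YY$ is a Nisnevich equivalence. Apply the Goodwillie tower to $Y$ sectionwise.

Effective spectra form a localizing tensor ideal, so each $\Lmot\mathbb D_sY$ is effective. By Theorem \ref{Stable}, its homotopy sheaves have Galois descent. By \ref{Recall}, there are fiber sequences
$$\Omega^\infty\Lmot\mathbb D_sY\to\Lmot P_sY\to\Lmot P_{s-1}Y$$
of locally simply connected sheaves. By \ref{Five} and induction on $s$, the homotopy sheaves of $\Lmot P_sY$ have Galois descent. Finally, by (a) and (b), the fiber of $\YY\to\Lmot P_sY$ is locally $s$-connected. Taking $s\geq j$ gives the theorem.
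\end{proof}

\begin{Exe}\label{BSL}
The theorem applies to the spheres $S^a\wedge\Gm^{\wedge b}$ with $a\geq2$ and $b\geq1$. It also applies to $B\SL_r$. Indeed, $\SL_r$ and an affine space have isomorphic dense open subschemes, so the pointed scheme $\SL_r$ is effective by \ref{DefN}. The same holds for its powers, and hence for their colimit $B\SL_r$. Over a local ring, $\SL_r$ is generated by elementary matrices. It is thus $\AAA^1$-connected, and $B\SL_r$ is $\AAA^1$-simply connected by (a).
\end{Exe}

\section{Covers of coprime degrees}\label{S4}

In this section, we fix a smooth $k$-scheme $X$ and totally real Galois covers $p_i:X_i\to X$, for $1\leq i\leq t$. Their groups $\Gamma_i$ have coprime orders $n_i$. We work on the small Nisnevich site of $X$, and write $U_i=U\times_XX_i$.

\subsection{Principal towers}

\begin{Def}
A sheaf of abelian groups $A$ on $X$ is \emph{adapted} if $A(U)[1/n_i]\to A(U_i)[1/n_i]^{\Gamma_i}$ is bijective for all $i$ and all \'etale $U\to X$.
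\end{Def}

\begin{Par}\label{Adapted}
By Corollary \ref{Global}, a homotopy sheaf with Galois descent restricts to an adapted sheaf. The functors $p_{i*}$ are exact, and so is the functor of $\Gamma_i$-invariants on $\ZZ[1/n_i]$-modules. Hence a quotient of an adapted sheaf by an adapted subsheaf is adapted. For the same reason, an adapted sheaf satisfies
$$H^*(X,A)[1/n_i]\simeq H^*(X_i,A)[1/n_i]^{\Gamma_i}.$$
\end{Par}

\begin{Par}\label{Nilpotent}
Localization $N\mapsto N[1/n]$ is an exact functor on nilpotent groups, and the lower central quotients of $N[1/n]$ are $\ZZ[1/n]$-modules \cite[Chapter I]{HMR75}. If a group $\Gamma$ of order $n$ acts on $N$, it follows by d\'evissage that the pointed set $H^1(\Gamma,N[1/n])$ is trivial. Therefore $N\mapsto N[1/n]^\Gamma$ preserves exact sequences of nilpotent $\Gamma$-groups.
\end{Par}

\begin{Pro}\label{Tower}
Let $\YY_s\to\dots\to\YY_0=*$ be a tower of sheaves of spaces on $X$. Assume that each $\YY_{j+1}$ is the fiber of a map $\YY_j\to K(A_j,m_j)$, with $A_j$ adapted and $m_j\geq2$. Then the map $\pi_0\YY_s(X)\to\prod_i\pi_0\YY_s(X_i)$ is injective.
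\end{Pro}

\begin{proof}
Fix $y\in\YY_s(X)$. For $q\geq1$, put $N_j^q(U)=\pi_q(\YY_j(U),y)$. The base point comes from $X$, so this is a presheaf of groups, and $\Gamma_i$ acts on $N^q_j(X_i)$. We have natural exact sequences of groups
$$N_j^{q+1}(U)\to H^{m_j-q-1}(U,A_j)\to N_{j+1}^q(U)\to N_j^q(U)\to H^{m_j-q}(U,A_j).$$
For $q=1$, the second map is the boundary from $\pi_2$ of the base of a fibration, so its image is central. All the groups are therefore nilpotent. By \ref{Adapted}, \ref{Nilpotent}, the five lemma and induction on $j$, we obtain
$$N_j^q(X)[1/n_i]\simeq N_j^q(X_i)[1/n_i]^{\Gamma_i}\qquad(q\geq1).$$
By exactness again, the same holds for the abelian groups
$$C_j(U)=\operatorname{coker}\big(N_j^1(U)\to H^{m_j-1}(U,A_j)\big).$$
In particular, every element of the kernel of $C_j(X)\to C_j(X_i)$ is killed by a power of $n_i$.

Now let $z\in\YY_s(X)$ have the same class as $y$ on each $X_i$. Assume by induction that $y$ and $z$ agree in $\pi_0\YY_j(X)$. As $\YY_{j+1}\to\YY_j$ is principal, the fiber of $\pi_0\YY_{j+1}(U)\to\pi_0\YY_j(U)$ through $y$ is naturally identified with $C_j(U)$, the class of $y$ going to $0$. So $z$ defines an element of $C_j(X)$ which dies on each $X_i$. It is killed by a power of each $n_i$, hence it is zero. Thus $y$ and $z$ agree in $\pi_0\YY_{j+1}(X)$.
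\end{proof}

\begin{The}\label{Injective}
Let $\YY$ be a pointed, effective and $\AAA^1$-simply connected motivic space. Then $[X,\YY]\to\prod_i[X_i,\YY]$ is injective.
\end{The}

\begin{proof}
Restrict $\Lmot\YY$ to the small site of $X$. The Nisnevich cohomological dimension is at most $\dim X$, so the sets in question do not change if we take the Postnikov truncation in a degree at least $\dim X$. The Postnikov tower is principal by simple connectedness. Its sheaves are adapted by Theorem \ref{Unstable}, and Proposition \ref{Tower} applies.
\end{proof}

\subsection{The general linear group}

\begin{The}\label{GL}
Assume that $k$ is a prime field and that $-1$ is a sum of squares in $\mathcal O(X)$. Then $[X,B\GL_r]\to\prod_i[X_i,B\GL_r]$ is injective for all $r\geq1$.
\end{The}

\begin{proof}
The $\AAA^1$-fiber sequence $B\SL_r\to B\GL_r\to B\Gm$ shows that $\pia_1(B\GL_r)=\Gm$, which is adapted. For $j\geq2$, it shows that $M=\pia_j(B\GL_r)$ equals $\pia_j(B\SL_r)$, so that $M$ has Galois descent. We will construct a finite filtration of $M$ on the small site of $X$ by adapted $\Gm$-stable subsheaves, with trivial action on the quotients. Such filtrations refine the truncated Postnikov tower to a principal tower, and we conclude by Proposition \ref{Tower}.

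For a $\Gm$-stable subsheaf $A\subset M$ on $X$, let $\mathfrak a^sA$ be the subsheaf generated by the sections $(u_1-1)\cdots(u_s-1)m$. Here $m$ is a section of $A$, and the $u_a$ are units acting through $\pia_1$.

\emph{Step 1: $\mathfrak a^sM=0$ for large $s$.} Since $M$ is unramified, we may check this on the function fields $F$ of connected schemes \'etale over $X$. These fields are not formally real, and have bounded transcendence degree over the prime field. So their $2$-cohomological dimension is bounded, or their $2$-rank in characteristic $2$. By the Milnor conjectures and the Arason--Pfister theorem, there is $s\geq2$, independent of $F$, with $\KM_s(F)/2=0$ and $I^s(F)=0$. It follows that $\KMW_s(F)=\KM_s(F)$; see \cite{Mor04}, and \cite[\S2]{Ber26} for all characteristics.

For $m\in M(F)$, the formula $(u_1,\dots,u_s)\mapsto(u_1-1)\cdots(u_s-1)m$ defines a pointed map $\Gm^{\wedge s}\to M$ over $F$. The sheaf $\KMW_s$ is the free homotopy sheaf on $\Gm^{\wedge s}$ \cite[Theorem 3.37]{Mor12}. On $F$-points, our map therefore factors through a homomorphism $\KM_s(F)\to M(F)$. Exchanging $u_1$ and $u_2$ changes the sign of a symbol but does not change its image. So this homomorphism is killed by $2$. Its source is $2$-divisible, hence it is zero.

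\emph{Step 2: the filtration.} Scalar matrices give a map $B\Gm\times B\SL_r\to B\GL_r$, which shows that $r$-th powers of units act trivially on $M$. On $M\otimes\QQ$, a unit thus acts unipotently and with finite order, hence trivially. Let $M_\ell\subset M$ be the $\ell$-primary torsion subsheaf, for $\ell$ prime. The sheaves $M_\ell$ are adapted. So $M/\bigoplus_\ell M_\ell$ is adapted, and $\Gm$ acts trivially on it.

Let $X_{(\ell)}$ be the fiber product over $X$ of those $X_i$ for which $\ell\nmid n_i$. It is a Galois cover of degree prime to $\ell$. Put
$$F^sM_\ell(U)=\big\{m\in M_\ell(U)\ :\ m|_{U\times_XX_{(\ell)}}\in\mathfrak a^sM_\ell\big\}.$$
Then $F^0M_\ell=M_\ell$ and $(u-1)F^sM_\ell\subset F^{s+1}M_\ell$. Restriction to $X_{(\ell)}$ is injective on $M_\ell$ by Corollary \ref{Global}. By Step 1, $F^sM_\ell=0$ for some $s$ independent of $\ell$.

It remains to see that $F^sM_\ell$ is adapted. If $\ell\mid n_i$, both groups in the definition vanish. If $\ell\nmid n_i$, an invariant element of $F^sM_\ell(U_i)$ comes from a unique $m\in M_\ell(U)$. The projection $U_i\times_XX_{(\ell)}\to U\times_XX_{(\ell)}$ has a section, so $m\in F^sM_\ell(U)$. The sheaves $\bigoplus_\ell F^sM_\ell$ complete the filtration.
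\end{proof}

\section{Applications}\label{S5}

In this section, rings are commutative and projective modules are finitely generated. We use affine representability: for $X$ smooth and affine over a field, and $G=\GL_r$ or $\SL_r$, the set $[X,BG]$ is the set of isomorphism classes of $G$-torsors on $X$ \cite{AHW17,AHW18}.

\subsection{Projective modules}

\begin{The}\label{Springer}
Let $R$ be a ring which contains a field and in which $-1$ is a sum of squares. Let $R_1,\dots,R_t$ be Galois extensions of $R$ of coprime degrees, and let $P,Q$ be projective $R$-modules. If $P\otimes_RR_i\simeq Q\otimes_RR_i$ for all $i$, then $P\simeq Q$.
\end{The}

\begin{proof}
Decomposing $R$ into a product, we may assume that $P$ and $Q$ have the same constant rank. Let $k\subset R$ be the prime field. We show that all the data are pulled back from a smooth affine $k$-scheme.

The modules $P$ and $Q$ are images of idempotent matrices, and the scheme of idempotent matrices of a given size and rank is smooth and affine.

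By \cite[Theorem 1.3]{CHR65}, there are elements $x_1,\dots,x_N,y_1,\dots,y_N$ of $R_i$ such that $\sum_a\gamma(x_a)\gamma'(y_a)=\delta_{\gamma\gamma'}$ for all $\gamma,\gamma'\in\Gamma_i$. They define an equivariant map from $\Spec R_i$ to the scheme $W_i$ of pairs $(x,y)$ of $n_i\times N$ matrices with $xy^{\mathrm t}=1$. This scheme is smooth and affine, and $\Gamma_i$ acts freely on it by permuting rows. So $R_i$ is a pullback of the cover $W_i\to W_i/\Gamma_i$, whose base is smooth and affine.

In characteristic zero, a relation $\sum z_a^2=-1$ defines a map from $\Spec R$ to a smooth affine quadric. In positive characteristic, such a relation already holds in $k$.

Let $X_0$ be the product of these parameter schemes. On its $i$-th cover, the isomorphisms between the two universal modules form a smooth affine scheme. Let $X$ be the product over $X_0$ of the Weil restrictions of these schemes. Then $X$ is smooth and affine, and our data define a map $\Spec R\to X$. By Theorem \ref{GL} and affine representability, the two universal modules on $X$ are isomorphic. Hence $P\simeq Q$.
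\end{proof}

\begin{Cor}
Let $R$ be an $\FF_q$-algebra and let $P,Q$ be projective $R$-modules. The set of integers $m\geq1$ such that $P$ and $Q$ become isomorphic over $R\otimes_{\FF_q}\FF_{q^m}$ is either empty or the set of multiples of a single integer.
\end{Cor}

\begin{proof}
This set is stable under taking multiples. If it contains $m$ and $m'$, it contains $d=\gcd(m,m')$, by Theorem \ref{Springer} applied to $R\otimes_{\FF_q}\FF_{q^d}$.
\end{proof}

\subsection{Families that detect freeness}

\begin{Par}\label{Universal}
Let $L_1,\dots,L_t$ be finite separable extensions of a field $k$. Let $G$ be $\Gm$ or $\SL_2$, and embed it diagonally in
$$H=\prod_i\mathrm R_{L_i/k}G.$$
The quotient $H/G$ is smooth, and it is affine because $G$ is reductive. The torsor $H\to H/G$ defines a projective module $P_G$ of rank $1$ or $2$. This module is free if and only if the torsor is trivial; for $\SL_2$, rescale a basis vector to match the orientation.

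A trivialization is a morphism $\mu:H\to G$ with $\mu(hg)=\mu(h)g$. We normalize it by $\mu(1)=1$, so that $\mu$ is the identity on $G$. Over $L_i$, the projection to one factor is such a morphism, so $P_G\otimes_kL_i$ is free. Consequently, \emph{if the family $(L_i)$ detects freeness, such a morphism $\mu$ exists over $k$.}
\end{Par}

\begin{The}\label{Criterion}
Finite Galois extensions $L_1,\dots,L_t$ of a field $k$ detect freeness if and only if the totally real ones among them have coprime degrees.
\end{The}

\begin{proof}
Put $n_i=[L_i:k]$. Assume first that $k$ has positive characteristic, so that every $L_i$ is totally real. The condition is sufficient by Theorem \ref{Springer}. Conversely, apply \ref{Universal} with $G=\Gm$. A pointed morphism of tori is a homomorphism, so $\mu=\prod_iN_{L_i/k}^{u_i}$ for some integers $u_i$. Restricting to $G$ gives $\sum u_in_i=1$.

From now on, $k$ has characteristic zero.

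\emph{Sufficiency.} We discard the $L_i$ which are not totally real. Let $P$ be a projective $R$-module which becomes free over each $L_i$. As in the proof of Theorem \ref{Springer}, the module and its trivializations come from a smooth affine $k$-scheme $X$. Taking norms, we see that $\det P$ is killed by each $n_i$, so it is trivial. A trivialization of $\det P$ gives an $\SL_r$-torsor on $X$. It is trivial on each $X_{L_i}$, again by rescaling a basis vector. By Example \ref{BSL}, Theorem \ref{Injective} and affine representability, it is trivial.

\emph{Necessity.} Apply \ref{Universal} with $G=\SL_2$. The extensions and the morphism $\mu$ descend to a finitely generated subfield $k_0\subset k$. Over $\bar k_0$, the group $H$ is a product of copies $G_\sigma$ of $G$, indexed by the embeddings $\sigma$ of the descended fields.

The restriction $\mu:G_\sigma\to G$ acts on the line $H^3_{\mathrm{dR}}(G)$ by a scalar $u_\sigma\in\bar k_0$. This scalar is an integer: for any embedding of $\bar k_0$ in $\CC$, it is the degree of a self-map of $\SL_2(\CC)\simeq S^3$. Since $\mu$ is defined over $k_0$, we have $u_{\gamma\sigma}=\gamma(u_\sigma)$ for every $\gamma\in\operatorname{Gal}(\bar k_0/k_0)$. So $u_\sigma=u_i$ depends only on the field $L_i$ to which $\sigma$ belongs. Restricting $\mu$ to the diagonal, we get
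$$\sum_iu_in_i=1.$$
It remains to prove that $u_i=0$ when $L_i/k$ is not totally real.

In that case, a polynomial over $k_0$ defining $L_i$ has no root in some real closure of $k$. There is then an embedding $k_0\to\RR$ for which it has no real root. Indeed, spread the polynomial out over a smooth $\QQ$-variety with function field $k_0$. The real points at which it has no real root form an open set. This set is nonempty by Tarski's principle, so it contains a point lying on no proper subvariety defined over $\QQ$.

For this embedding, $H_\RR$ has a factor $\mathrm R_{\CC/\RR}G$ belonging to $L_i$. Its real points sit in its complex points by $g\mapsto(g,\bar g)$. Complex conjugation has degree $1$ on $\mathrm{SU}(2)$, so the composite
$$\SL_2(\CC)\xrightarrow{\ \mu\ }\SL_2(\RR)\subset\SL_2(\CC)$$
has degree $2u_i$. But $\SL_2(\RR)$ has the homotopy type of a circle. Hence $u_i=0$.
\end{proof}

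\begin{Exe}
Take $k=\QQ$, $L_1=\QQ(\cos\frac{2\pi}7)$ and $L_2=\QQ(\sqrt{-1})$. Then $P_{\SL_2}$ is a non-free projective module of rank $2$ on a smooth affine variety of dimension $12$. It becomes free over $L_1$ and over $L_2$.
\end{Exe}

\begin{The}\label{NonGalois}
Let $k$ be the function field of a complex variety, $L_1/k$ an extension of odd degree and $L_2/k$ a quadratic extension. They detect freeness if and only if the Galois closure of $L_1$ has odd degree.
\end{The}

\begin{proof}
If the Galois closure has odd degree, apply Theorem \ref{Criterion} to it and to $L_2$.

Conversely, let $\mu$ be as in \ref{Universal}, with $G=\SL_2$. Spread it out over a smooth connected model $B$ of $k$, over which the $L_i$ define finite \'etale covers $B_i$. Fix $b\in B(\CC)$, and let $S_i$ be the fiber of $B_i$ over $b$. We obtain a pointed homotopy class
$$\mu_b:(S^3)^{S_1\sqcup S_2}\to S^3,$$
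which is invariant under monodromy. Its degree on a factor indexed by $S_i$ is therefore an integer $u_i$ depending only on $i$. We have $u_1|S_1|+2u_2=1$, so $u=u_1$ is odd.

Suppose that the Galois closure of $L_1$ has even degree. Then the monodromy group of $S_1$ contains an involution, which exchanges two elements of $S_1$. Restricting $\mu_b$ to the two corresponding factors gives a map $m:S^3\times S^3\to S^3$ of bidegree $(u,u)$. Its homotopy class is invariant under exchange of the factors.

The group of pointed homotopy classes of maps $S^3\times S^3\to S^3$ is a central extension of $\ZZ^2$ by $\pi_6(S^3)=\ZZ/12$. The commutator $c$ of the two projections $x$ and $y$ generates $\pi_6(S^3)$ \cite{Jam57}. Write $m=x^uy^uc^j$. The exchange of factors sends it to $y^ux^uc^{-j}$. Invariance then gives $u^2+2j\equiv0\pmod{12}$, which is impossible for $u$ odd.
\end{proof}

\subsection{A homotopy sheaf without transfers}

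\begin{The}\label{NoTransfers}
Let $k$ be a subfield of $\RR$. The sheaf $M=\pia_2(\PP^1)=\pia_2(\SL_2)=\pia_3(B\SL_2)$ is not isomorphic to the contraction of a homotopy sheaf. In particular it has neither generalized transfers nor MW-transfers.
\end{The}

\begin{proof}
The second assertion follows from the first by \cite[Theorem 5]{Fel20}, according to which a sheaf with such transfers is a twofold contraction.

For a field $F$ of characteristic zero, not necessarily finitely generated, let $\BB(F)$ be the space of sections of $\Lmot B\SL_2$ over $F$. By \cite{AHW18}, it is the classifying space of the simplicial group $\SL_2(F[\Delta^\bullet])$. For $F=\RR$ or $\CC$, it therefore maps to the topological classifying space of $\SL_2(F)$. These maps are compatible with inclusion and with complex conjugation. We obtain a homomorphism
$$d:\pi_4(\BB(\CC);\ZZ/3)\to\pi_4(B\mathrm{SU}(2);\ZZ/3)=\ZZ/3,$$
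which is invariant under conjugation.

\emph{The map $d$ is nonzero.} We have $\pi_2\BB(\overline\QQ)=\KMW_2(\overline\QQ)=K_2(\overline\QQ)=0$, so $\BB(\overline\QQ)$ is $2$-connected. Its Hurewicz map is thus bijective in degree $3$ and surjective in degree $4$. It is then surjective in degree $4$ with $\ZZ/3$-coefficients. Now the diagonal subgroup of order $3$ gives a map
$$B(\ZZ/3)\to\BB(\overline\QQ)\to B\mathrm{SU}(2),$$
under which $c_2$ pulls back to a nonzero class modulo $3$. So the second map is surjective on $H_4(-;\ZZ/3)$, and $d\neq0$.

\emph{The map $d$ vanishes on the image of $\pi_4\BB(\CC)$.} An element of this group is a pointed motivic map $S^4\to B\SL_2$, defined over a field $K\subset\CC$ finitely generated over $\QQ$. The pullback of the \'etale Chern class $c_2$ lies in $H^0_{\text{\'et}}(K,\ZZ_3(2))=0$. By comparison with singular cohomology, the realization of the map is zero in $\pi_4B\mathrm{SU}(2)=\ZZ$.

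For every $F$ there is an exact sequence
$$0\to\pi_4\BB(F)/3\to\pi_4(\BB(F);\ZZ/3)\to M(F)[3]\to0,$$
where $M(F)[3]$ is the $3$-torsion subgroup. Hence $d$ induces a nonzero, conjugation invariant homomorphism $d:M(\CC)[3]\to\ZZ/3$. It vanishes on the image of $M(\RR)[3]$, because the topological classifying space of $\SL_2(\RR)$ is a $K(\ZZ,2)$.

Choose $x\in M(\CC)[3]$ with $d(x)\neq0$. It comes from $M(K(\sqrt{-1}))[3]$ for some $K\subset\RR$ finitely generated over $k$. If $M$ were a contraction, Lemma \ref{Contraction}(1) would show that $x+\bar x$ comes from $M(K)[3]$. This would give $2d(x)=0$, a contradiction.
\end{proof}

\end{document}
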